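\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\Z{\mathbb Z}
\newcommand\XX{\mathbb X}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\MM{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}

\title{Peak reduction for subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend peak reduction in a right-angled Artin group $A_\Gamma$ from elements to arbitrary finitely generated subgroups.
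We draw two conclusions about the action of the full group $\Aut(A_\Gamma)$ on tuples of conjugacy classes of convex-cocompact subgroups: orbit membership is decidable, and stabilizers are of type VF, with computable presentations.
Arbitrary tuples of elements may be added to the data.
This generalizes both Day's theorems on elements of $A_\Gamma$ and Gersten's theorem on subgroups of free groups.
Both conclusions fail for general finitely generated subgroups.
\end{abstract}

\section{Introduction}
\subsection{Background}
Whitehead's method of \emph{peak reduction}~\cite{Wh} decides whether two tuples of conjugacy classes in a free group differ by an automorphism, and McCool~\cite{Mc} used it to present their stabilizers.
Gersten~\cite{Ge} saw that the method applies to finitely generated subgroups once word length is replaced by the size of the core graph (see also~\cite{Ka}).
Bestvina--Feighn--Handel~\cite{BFH} showed that the stabilizers of tuples of subgroups are of \emph{type VF}: they have finite-index subgroups with finite classifying spaces.

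Let $\Gamma$ be a finite simplicial graph with vertex set $X$.
The \emph{right-angled Artin group} $A=A_\Gamma$ is generated by $X$, with a commutation relation for each edge.
Day~\cite{Day} carried the theory for elements over to every $A_\Gamma$, proving peak reduction, decidability of orbits and effective finite presentability of stabilizers.
The purpose of this paper is to do the same for subgroups.

\subsection{Results}
A subgroup of $A$ is \emph{convex-cocompact} if it acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex.
Examples are centralizers, subgroups of finite index, subgroups generated by vertices, and all finitely generated subgroups when $A$ is free.
A \emph{system} is a list
\[\D=(H_1,\dots,H_k;\,W_1,\dots,W_l)\]
of convex-cocompact subgroups $H_i$ and of arbitrary finite tuples $W_j$ of elements.
Each $H_i$ and each $W_j$ is taken up to conjugacy, and subgroups are input by generators.

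\begin{theorem}\label{th:orbit}
Given $\Gamma$ and two systems $\D$ and $\D'$, one can decide whether some $\alpha\in\Aut(A)$ satisfies $\alpha\D=\D'$, and find $\alpha$ if so.
\end{theorem}

\begin{theorem}\label{th:stab}
The stabilizers of a system in $\Out(A)$ and in $\Aut(A)$ are of type VF, and finite presentations for them can be computed.
\end{theorem}

The underlying peak-reduction theorem needs no convexity.
For $v\in X$, let $T_v$ be the Bass--Serre tree of the splitting of $A$ over $\langle\lk(v)\rangle$ with stable letter $v$.
For a tree $T$ and a finitely generated subgroup $H$, let $|T|_H$ be the number of $H$-orbits of edges in the minimal $H$-subtree, or $0$ if $H$ fixes a point.
Put $|H|=\sum_v|T_v|_H$, and add these numbers for a tuple.
Then $|\langle g\rangle|$ is the length $|g|$ of the conjugacy class of $g$, and for free $A$ the number $|H|$ is the size of the core graph.

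We use Day's generating set.
Let $[a]$ be the set of vertices with the same star as $a$.
The group $\Omega_{[a]}$ consists of the automorphisms that preserve $\langle[a]\rangle$ and multiply each other generator on the left and right by elements of $\langle[a]\rangle$.
The set $\Omega$ is the union of these groups and the automorphisms that permute $X^{\pm1}$.

\begin{theorem}[Peak reduction]\label{th:peak}
Let $\HH$ be any finite tuple of finitely generated subgroups of $A$.
Every $\alpha\in\Aut(A)$ is a product $\beta_m\dotsm\beta_1$ of elements of $\Omega$ such that the sequence $|\beta_i\dotsm\beta_1\HH|$, $0\le i\le m$, strictly decreases, is then constant, and then strictly increases. Any of the three phases may be empty.
\end{theorem}

One would like Theorems~\ref{th:orbit} and~\ref{th:stab} for all finitely generated subgroups as well. Both statements are false.

\begin{example}
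If $\Gamma$ has an induced square, then $A$ contains $F_n\times F_n$ for all $n$.
For a suitable $n$, Miller~\cite{Mi} gives a computable sequence of finitely generated fiber products $H\le F_n\times F_n$, over quotients that are trivial or infinite, with no algorithm to tell which.
In the first case $H=F_n\times F_n$. In the second, $H$ is not finitely presented~\cite{Gr}.
So one cannot decide whether $H$ lies in the orbit of $F_n\times F_n$.
\end{example}

\begin{example}
Let $A=F_3\times\Z^3$, let $H_1=F_3$, let $H_2$ be the graph of the abelianization map $F_3\to\Z^3$, and let $W$ be a basis of $\Z^3$.
An automorphism preserving $H_1$ and $W$ has the form $\alpha\times\mathrm{id}$, and it preserves $H_2$ exactly when $\alpha$ acts trivially on homology.
The stabilizer is thus $\mathrm{IA}_3$, which is not finitely presented~\cite{KM}.
Here $H_2$ is an automorphic image of the convex-cocompact subgroup $H_1$, so it matters that the subgroups are convex-cocompact simultaneously.
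\end{example}

We now compare with earlier work.
Theorems~\ref{th:orbit} and~\ref{th:stab} with $k=0$ contain Theorems~1.1 and~1.2 of~\cite{Day}.
Theorem~\ref{th:peak} for cyclic subgroups is the existence statement of Day's Theorem~1.3; we claim no algorithm to find the factorization for general $\HH$.
Day--Wade~\cite{DW} proved type VF when each $H_i$ and each $\langle W_j\rangle$ is generated by vertices.
Abgrall~\cite{Ab} allows arbitrary $W_j$, but works in the untwisted subgroup of $\Out(A)$ and still requires each $H_i$ to be generated by vertices; see also Corrigan~\cite{Co}.
Fioravanti~\cite{Fi} proved finite generation for $k=0$ in all special groups.
Theorem~\ref{th:stab} requires neither untwisted automorphisms nor subgroups generated by vertices.

Several ideas below are borrowed.
Building a contractible complex star by star, using a most reductive move, follows Culler--Vogtmann~\cite{CV}, McCullough--Miller~\cite{MM} and Charney--Stambaugh--Vogtmann~\cite{CSV}.
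Treating each $\Omega_{[a]}$ as a single linear group is Day's idea.
For free groups, Lemma~\ref{le:uncross} is the cut inequality behind Gersten's theorem (compare~\cite{RVW}).
The new ingredients are the general form of that inequality, a complex that accommodates twists and subgroups together, and a bound on the size of a core in terms of its hyperplanes.

\subsection{Organization of the paper}
Section~\ref{se:prelim} collects background.
Section~\ref{se:labels} encodes Whitehead automorphisms by integer labels and states three technical results.
Section~\ref{se:apps} deduces the theorems from them.
The two results about orbits of subgroups are proved in Section~\ref{se:orbits}, and the Main Lemma in Section~\ref{se:peak}.

\section{Preliminaries}\label{se:prelim}
\subsection{Convex subcomplexes}
Elements of $X^{\pm1}$ are \emph{letters}; a letter is said to lie in $S\subset X$ if it lies in $S^{\pm1}$.
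Write $A_S=\langle S\rangle$.
Its conjugates, the \emph{parabolic} subgroups, are closed under roots.
The normalizer of $A_S$ is $A_S\times A_{S^\perp}$, where $S^\perp$ is the set of vertices outside $S$ adjacent to all of $S$.

Let $\XX$ be the universal cover of the Salvetti complex, with vertex set $A$.
Its hyperplanes labeled $v$ are the edges of $T_v$.
Their stabilizers are parabolic, so an element fixes every hyperplane that one of its nontrivial powers fixes.
A hyperplane is \emph{$H$-essential} if it is an edge of the minimal subtree of a non-elliptic action of $H$ on some $T_v$.

\emph{Convex sets} are nonempty convex subcomplexes, such as the \emph{standard cosets} $gA_S$.
We use the following standard facts.
Finitely many pairwise intersecting convex sets have a common vertex (Helly).
Each convex set $C$ has a nearest-point projection $\pi_C$.
Disjoint convex sets are separated by finitely many hyperplanes, including one adjacent to each set.
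For convex $C$ and $Q$ there is $u\in A$ with $\pi_Q(C)=\pi_C(Q)u$, and $u$ commutes with $p^{-1}p'$ for all $p,p'\in\pi_C(Q)$.

For finitely generated $H$, let $Y_v\subset\XX$ be the preimage of the minimal $H$-subtree of $T_v$, or of the fixed subtree if $H$ is elliptic. Put $Y(H)=\bigcap_vY_v$.

\begin{lemma}\label{le:core}
Every $H$-invariant convex set $C$ meets $Y(H)$. It also contains a \emph{core} for $H$, that is, an invariant convex set whose hyperplanes are all $H$-essential.
\end{lemma}
\begin{proof}
If $Y_v$ missed an invariant convex set, $H$ would fix the finitely many separating hyperplanes.
One adjacent to $Y_v$ would be a fixed edge of $T_v$ outside the fixed subtree, which is absurd.
By Helly, $C\cap Y(H)$ contains a vertex $x$.
Its hyperplanes are essential or fixed by $H$.
Intersect it with the halfspace containing $x$ of each fixed hyperplane.
\end{proof}

\begin{lemma}\label{le:proper}
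\textup{(1)} For given $r$ and $R$, finitely many conjugacy classes of tuples $(g_1,\dots,g_r)$ satisfy $|g_i|,|g_ig_j|\le R$ for all $i,j$.

\textup{(2)} If $\varphi\in\Aut(A)$ has $|\varphi(x)|=1$ and $|\varphi(xy)|=2$ for all distinct $x,y\in X$, then up to an inner automorphism $\varphi$ permutes the letters.
\end{lemma}
\begin{proof}
The element $g_i$ moves each vertex of $Y_i=Y(\langle g_i\rangle)$ a distance $|g_i|$.
By Lemma~\ref{le:core}, $Y_i$ maps onto the axis or fixed subtree of $g_i$ in each $T_v$.
If these subtrees for $g_i$ and $g_j$ are at distance $e>0$, the translation length of $g_ig_j$ is the sum of those of $g_i$ and $g_j$, plus $2e$.
Hence $d(Y_i,Y_j)\le R/2$.
Project a vertex successively to $Y_1,\dots,Y_r$.
A hyperplane separating the result from $Y_j$ separates $Y_j$ from some $Y_i$.
So each $g_j$ moves the result by at most $(r+1)R$, proving (1).

In (2), the $\varphi(x)$ are conjugate to letters on distinct vertices.
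By exponent sums, the translation length of $\varphi(xy)$ in each $T_v$ is at least the sum of those of $\varphi(x)$ and $\varphi(y)$, so it is equal to that sum.
The sets $Y(\langle\varphi(x)\rangle)$ therefore meet pairwise, and we conjugate by a common vertex.
\end{proof}

\begin{lemma}\label{le:exit}
If $h\notin A_S$, there are $u\in A_S$ and a letter $y$ outside $S$ such that, for each $g\in A$ and all large $k$, the hyperplane dual to $(u,uy)$ separates $h^kg$ from $A_S$.
\end{lemma}
We say that $h$ \emph{exits $A_S$ through $(u,y)$}.
\begin{proof}
For some $v\notin S$, the element $h$ moves the vertex $x\in T_v$ onto which $A_S$ maps.
Let $e$ be the first edge from $x$ toward the attracting end or fixed subtree of $h$.
For every $z\in T_v$, the point $h^kz$ is eventually beyond $e$; in the elliptic case this is because no nontrivial power of $h$ fixes $e$.
Now take a hyperplane adjacent to $A_S$ that separates it from the halfspace beyond $e$.
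\end{proof}

\begin{lemma}\label{le:cc}
Let $H$ act on a convex set $C$ with $V<\infty$ orbits of vertices, and let $Q$ be a standard coset with stabilizer $P$.

\textup{(1)} If $h\in H$ and $p,hp\in\pi_C(Q)$, then $h\in P$.

\textup{(2)} If $Q$ is a product of two standard cosets and $P=P_1\times P_2$ accordingly, then $H\cap P_1$ has index at most $V$ in the projection of $H\cap P$ to $P_1$.

\textup{(3)} The quotient of a core by $H$ can be computed from generators of $H$, and equality of systems is decidable.
\end{lemma}
\begin{proof}
(1) With $u$ as above, both $pu$ and $hpu$ lie in $Q$.

(2) By (1), $K=H\cap P$ has at most $V$ orbits of vertices in $\pi_Q(C)$. Fix $x\in\pi_Q(C)$.
If $k_1k_2\in K$ with $k_i\in P_i$, then $k_1x$ lies between $x$ and $k_1k_2x$, hence in $\pi_Q(C)$.
If $k_1x$ and $k_1'x$ are in one $K$-orbit, then $k_1'k_1^{-1}\in H\cap P_1$.

(3) By Lemma~\ref{le:core} a cocompact core exists.
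Enumerate compact local isometries to the Salvetti complex, and search for a verification that the fundamental group is conjugate to $H$ and that all hyperplanes are essential.
Reading reduced words in the resulting complex decides membership in $H$.
Suppose $H'=gHg^{-1}$ has core $C'$.
For $p'\in\pi_{C'}(gC)$, the element $u$ joining $p'$ to $gC$ centralizes $p'^{-1}H'p'$.
So $p'^{-1}H'p'=p^{-1}Hp$ for some $p\in C$, which leaves finitely many equalities to test.
Conjugacy of tuples is a system of equations, which is decidable by~\cite{DM}.
\end{proof}

\subsection{Generating automorphisms}
Let $O\le\Out(A)$ be generated by the inversions, transvections and partial conjugations.
By Laurence~\cite{La}, graph automorphisms represent all cosets of $O$.
A vertex $v$ \emph{dominates} $u$ if $\lk(u)\subset\st(v)$, and a \emph{class} is an equivalence class under mutual domination.
The action of $O$ on $H_1(A)$ is block triangular, with one diagonal block for each class.

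Call $a$ \emph{twist-dominant}, as in~\cite{BCV}, if $\st(b)\subset\st(a)$ for some $b\ne a$.
Any vertex that dominates such an $a$ lies in $\st(b)$, hence in $\st(a)$.
A class $c$ of twist-dominant vertices is \emph{abelian}; it has the form $[a]$, and we put $S_c=\st(a)$.
Any other class is \emph{free}, and $S_c$ is the common link of its vertices.
Classes $c$ and $d$ are \emph{adjacent} if $c\subset S_d$.
This relation is symmetric, and a class is adjacent to itself exactly when it is abelian.

\begin{lemma}\label{le:classes}
Let $c$ and $d$ be non-adjacent.
If $y\in S_c\cap S_d$, then $\st(y)\not\subset S_c$.
If $S_d\not\subset S_c$, as is always the case for abelian $d$, then $d\cup(S_d\setminus S_c)$ lies in one component of $\Gamma\setminus S_c$, and that component has at least two vertices.
\end{lemma}
\begin{proof}
The set $d$ misses $S_c$, and each vertex of $S_d$ is adjacent or equal to each vertex of $d$.
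This gives everything except the size of the component when $d=[a]$ is abelian.
In that case a vertex $b\neq a$ with $\st(b)\subset S_d$ is not in $S_c$, since otherwise $c\subset S_d$.
\end{proof}

\section{Reduction to labels}\label{se:labels}
\subsection{Bases and moves}
We consider $A$-trees up to equivariant isomorphism.
For $\varphi\in O$, let $\varphi T_v$ be the tree of the generator $\varphi(v)$ in the generating set $\varphi(X)$.
A \emph{piece} of a free class $c$ is a tree $\varphi T_v$ with $v\in c$.
A piece of an abelian class $c$, also called a \emph{frame}, is a set $\{\varphi T_a:a\in c\}$.
Pieces remember their classes.
The pieces with $\varphi=1$ form a set $B_0$, and a \emph{basis} is a set $\varphi B_0$.
By Lemma~\ref{le:proper}, a basis has finite stabilizer and is determined by its length function on conjugacy classes.
When working at $B=\varphi B_0$, we rename $\varphi(X)$ as $X$.

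The \emph{sites} of a tree of free class are its edges.
The sites of $T_a$, for $a$ twist-dominant, are the axes of the conjugates of $a$; these are the maximal sets of edges with a common stabilizer.
In both cases the sites partition the edges and correspond to the cosets $gA_{S_c}$.
For abelian $c$ the group $A_{S_c}$ is its own normalizer, so the sites of the trees in a frame are matched by their stabilizers.

Fix a basis and a class $c$, put $S=S_c$, and write $[g]=gA_S$.
A \emph{label} of class $c$ is a function $t\colon X^{\pm1}\to\Z$ such that
\begin{itemize}
\item[(L1)] for $y$ in $S$ we have $t(y^{-1})=-t(y)$, and $t(y)=0$ unless $\st(y)\subset S$;
\item[(L2)] $t$ is constant on the letters of each component of $\Gamma\setminus S$ with at least two vertices.
\end{itemize}
Checking the commutators shows that these are exactly the conditions for
\begin{equation}\label{eq:cocycle}
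D_t(y)=t(y)[1]\quad(y\text{ in }S),\qquad D_t(y)=t(y)[1]-t(y^{-1})[y]\quad(\text{otherwise})
\end{equation}
to define a cocycle $D_t\colon A\to\Z[A/A_S]$.
Let $\chi_t\colon A_S\to\Z$ be the homomorphism given by $t$; it is zero if $c$ is free.
Let $\supp t$ be the set of letters outside $S$ on which $t\neq0$.

A \emph{move} of a free class $c$ consists of a label $t$ with values in $\{0,1\}$ and a letter $m$ in $c$ with $t(m)=1$ and $t(m^{-1})=0$.
We say that $t$ \emph{splits} $m^{\pm1}$, and put $m'=m$ and $w_y=m^{t(y)}$.
A move of an abelian class $c=\{a_1,\dots,a_n\}$ is a tuple of labels $t=(t_1,\dots,t_n)$ with $(t_i(a_j))\in\GL(n,\Z)$.
Here we define $a_i'\in A_c$ by $a_j=\prod_i(a'_i)^{t_i(a_j)}$, and put $w_y=\prod_i(a_i')^{t_i(y)}$.
In both cases the remaining new generators are
\[y'=w_y^{-1}y\quad(y\in S),\qquad y'=w_y^{-1}\,y\,w_{y^{-1}}\quad(y\notin S).\]
The automorphism $y\mapsto y'$ lies in $\Omega$.
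The moves of an abelian class give exactly $\Omega_{[a]}$ \cite[Lemma~3.1]{Day}, and every transvection or partial conjugation is a move.

The cocycle $D_t$ (or $D_{t_i}$) has value $[1]$ on $m'$ (or $a_i'$) and vanishes on the other new generators.
So in the tree $T$ of that generator, with base vertex $x$, it records the signed length of the intersection of $[x,gx]$ with each site.
In particular it determines the distances $d(x,gx)$, and hence $T$.
We say that $t$ \emph{represents} the new piece, and that this piece is \emph{visible} at $B$.
We may \emph{normalize} $t$ by adding a constant to its values outside $S$, or in the free case by replacing it with $1-t$ there.
This only conjugates the new generators.

The augmentation of $D_t$ is a homomorphism $A\to\Z$, the \emph{character} of $T$, which $T$ determines up to sign.
It vanishes on the vertices that strictly dominate $c$.
A label of free class splits $v$ exactly when its character is nonzero on $v$.

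\subsection{Widths}
Let $\Phi_t(g)$ be the coefficient of $[1]$ in $D_t(g)$.
If $g=uyg'$ is a reduced product with $u\in A_S$ and $y$ outside $S$, then $\Phi_t(g)=\chi_t(u)+t(y)$.
Beyond the hyperplane dual to $(u,uy)$, the prefix $u$ varies only by elements of $A_{S\cap\lk(y)}$, so $\Phi_t$ is constant there by (L1).
Thus, if $h$ exits $A_S$ through $(u,y)$, then $\Phi_t(h^kg)$ is eventually equal to
\[f_t(h)=\chi_t(u)+t(y).\]
When $t$ represents $T$, this is the position of the projection of $h^kz$ to the base site, for any $z\in T$ and large $k$.
Hence a site with stabilizer $P$ carries a homomorphism $\chi\colon P\to\Z$ and a function $f\colon A\setminus P\to\Z$.
They depend only on the tree, up to a sign and an additive constant in $f$.
For a frame we combine them into $\Z^n$-valued functions.

The \emph{$H$-width} of a site of a tree is the index of $\chi(H\cap P)$ in $\Z$ if this subgroup is nonzero.
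Otherwise it is the diameter of $f(H\setminus P)$, taken to be $0$ if $H\le P$.

\begin{lemma}\label{le:width}
The number $|T|_H$ is the sum of the $H$-widths over the $H$-orbits of sites of $T$.
\end{lemma}
\begin{proof}
Two edges of a site are in one $H$-orbit only if they are in one orbit of $K=H\cap P$.
If $\chi(K)\ne0$, the site is an axis and the count is clear.
Otherwise $K$ fixes the site pointwise.
An essential edge of it lies on the axis of some $h\in H\setminus K$, so between $f(h^{-1})$ and $f(h)$.
Conversely, taking $z$ to be a fixed point or a point of the minimal subtree shows that every edge between two values of $f$ on $H\setminus K$ is essential.
\end{proof}

\subsection{Compatibility and cells}
Let $t$ and $r$ be labels of non-adjacent classes $c$ and $d$, and put $L=S_c\cap S_d$.
Both vanish on $L$, by Lemma~\ref{le:classes} and (L1).
Call them \emph{aligned} if $t=0$ on $S_d\setminus S_c$ and $r=0$ on $S_c\setminus S_d$; by Lemma~\ref{le:classes} we can achieve this by normalizing.
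For aligned labels, an element $h$ that exits $A_L$ through $(u,y)$ is of one of three kinds:
\begin{itemize}
\item[(a)] $y$ is outside $S_c\cup S_d$; then $f_t(h)=t(y)$ and $f_r(h)=r(y)$.
\item[(b)] $y$ is in $S_c\setminus S_d$; then $h\notin A_{S_d}$ and $f_r(h)=0$.
\item[(c)] $y$ is in $S_d\setminus S_c$; then $h\notin A_{S_c}$ and $f_t(h)=0$.
\end{itemize}

Pieces of adjacent classes are always called \emph{compatible}.
Pieces of non-adjacent classes are compatible if, for each site $(P,f)$ of one and $(P',f')$ of the other, there are constants $p$ and $p'$ such that each $h\notin P\cap P'$ has $f(h)=p$ or $f'(h)=p'$.
(An equation includes the assertion that its left side is defined.)
This definition does not mention a basis.

\begin{lemma}\label{le:compat}
Two pieces of non-adjacent classes, visible at $B$, are compatible if and only if their labels can be normalized to be aligned and to have disjoint supports.
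\end{lemma}
\begin{proof}
For necessity, take the base sites and let $h$ be a letter.
For sufficiency, let the sites correspond to cosets $Q$ and $Q'$.
If these meet, translate a common vertex to $1$ and use (a)--(c).
If not, choose separating hyperplanes $w$ adjacent to $Q$ and $w'$ adjacent to $Q'$, with $w'$ equal to or beyond $w$.
The side of $w$ containing $Q'$ and the side of $w'$ containing $Q$ cover $\XX$.
The function $\Phi$ of $Q$ has a constant value $p$ on the first, and that of $Q'$ has a constant value $p'$ on the second.
For $h\notin P\cup P'$, infinitely many $h^k$ lie in one of the two sides.
For $h\in P\setminus P'$, use the points $h^kg$ with $g\in Q$, and similarly for $h\in P'\setminus P$.
\end{proof}

\begin{lemma}\label{le:move}
Let $t$ be a move of class $c$ from $B$ to $B'$, and let $r$ be a label of class $d$ at $B$.
Suppose that the classes are adjacent, or that $t$ and $r$ are aligned with disjoint supports.
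Then $D_r=D_{r'}$ for a label $r'$ at $B'$, and $r'=r$ if $r$ vanishes on the letters of $c$.
Consequently, a piece that is visible at $B$ and compatible with the piece of $t$ is visible at $B'$.
\end{lemma}
\begin{proof}
Suppose $c\subset S_d$.
The new generators indexed by $S_d$ generate $A_{S_d}$.
Any other has the form $y'=uyu'$ with $u,u'\in A_c$, and
\[D_r(y')=\big(r(y)+\chi_r(u)\big)[1]-\big(r(y^{-1})-\chi_r(u')\big)[y'],\]
which has the form~\eqref{eq:cocycle}.

In the non-adjacent case the move fixes $S_d$.
If $c$ is abelian, $D_r$ vanishes on $A_{S_c\setminus S_d}\supset A_c$.
For $y$ outside $S_c\cup S_d$ we have $w_y=1$ whenever $r(y)\ne0$, so $D_r(y')=r(y)[1]-r(y^{-1})[y']$.
If $c$ is free, then $r(m)=0$ and $D_r(m^{-1})=r(m^{-1})[1]$.
The same computation gives $r'(m^{\pm1})=r(m^{\pm1})$, and $r'(y)=r(y)+r(m^{-1})t(y)$ for the other letters.

Finally, labels of free class keep their values in $\{0,1\}$.
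The restriction of a character to $d$ changes by an invertible diagonal block of the action on $H_1(A)$.
So if $r$ represents a piece, then so does $r'$.
\end{proof}

A piece of $B$ is represented by the indicator function of a generator, or by a tuple $(e_1,\dots,e_n)$ with $e_i(a_i^{\pm1})=\pm1$ and all other values zero.
By Lemma~\ref{le:compat} it is compatible with every visible piece.
By Lemma~\ref{le:move}, then, \emph{a move replaces one piece of $B$ and keeps all the others}.
In particular $O$ preserves the conjugacy class of each $A_{S_c}$.

For abelian $c$ this gives an action of $O$ on $H^1(A;\Z[A/A_{S_c}])$, and a tree of class $c$ determines an element of this module up to sign.
Labels modulo constants embed in the module, because a coboundary has $\chi=0$ and constant $f$.
Let $\Lambda$ be the lattice of labels, modulo constants, that are constant on each of some given sets of letters outside $S_c$; we call it a \emph{label lattice}.
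Then $\Lambda=\bigoplus_i\Z e_i\oplus\Lambda^0$, where $\Lambda^0$ consists of the labels vanishing on $c$.
A move $t$ sends $e_i$ to $t_i$ and fixes $\Lambda^0$, by Lemma~\ref{le:move}.
So the moves with all $t_i\in\Lambda$ form a subgroup $\Omega(\Lambda)\le O$, which is identified with the group of automorphisms of $\Lambda$ fixing $\Lambda^0$ pointwise.

A \emph{cell} is a set $\F$ of pairwise compatible pieces, possibly infinite, that contains a basis at which all its members are visible.

\begin{lemma}\label{le:cell}
The members of a cell $\F$ are visible at every basis in $\F$.
For bases $B,B'\subset\F$, the pieces of $B'\setminus B$ can be matched with those of $B\setminus B'$ so that each can replace its partner by a move at $B$.
\end{lemma}
\begin{proof}
Suppose the members are visible at $B$.
Match frames by class.
For a free class $c$, evaluate the characters of the pieces of $B'$ of class $c$ on the generators of $B$ in $c$.
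The resulting matrix is a diagonal block of an element of $O$, so it is invertible.
Common pieces contribute standard basis vectors, so the complementary minor is nonzero.
A nonzero term of this minor gives the matching.
Making one of these moves gives a basis in $\F$ closer to $B'$, at which all members are visible by Lemma~\ref{le:move}.
By induction they are visible at $B'$.
\end{proof}

\subsection{Norms and the technical results}
Let $\delta_H(T)$ be the number of $H$-orbits of sites of $T$ with $\chi(H\cap P)\neq0$.
Functions of trees are extended to pieces and bases by summation.
Choose weights $\lambda_g>0$ with $\sum_g\lambda_g|g|<\infty$ so that $N_\infty(T)=\sum_g\lambda_g|T|_{\langle g\rangle}$ takes distinct values on distinct bases.
Generic weights will do, as there are countably many bases and they have distinct length functions.

A \emph{norm} is a lexicographically ordered tuple $\|T\|=(N_1(T),\dots,N_j(T),N_\infty(T))$, where each $N_i$ is a finite sum of functions $|T|_H$ or $\delta_H(T)$ for finitely generated subgroups $H$.
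By Lemma~\ref{le:proper}, only finitely many bases satisfy a given bound on $N_\infty$. So a norm well-orders the bases.

\begin{mainlemma}\label{mle}
For any norm, every basis except the least one admits a move that decreases the norm.
For every nonempty initial segment $\mathcal I$ of the bases, the poset of cells containing a member of $\mathcal I$ is contractible.
\end{mainlemma}

Now fix a system $\D$, with stabilizer $G$ in $O$.
Let $W$ list the entries of the $W_j$ and the products of two entries of the same $W_j$. Put
\[\delta=\sum_i\delta_{H_i},\qquad |T|_\D=\sum_i|T|_{H_i}+\sum_{g\in W}|T|_{\langle g\rangle}.\]
Both are $G$-invariant.
Call a basis $B$ \emph{straight} if $\delta(B)=\delta(B_0)$, and \emph{minimal} if it minimizes the pair $(\delta(B),|B|_\D)$.

\begin{proposition}\label{pr:finite}
Every basis has $\delta(B)\ge\delta(B_0)$.
If $\varphi B_0$ is straight, then the $\varphi^{-1}H_i$ are convex-cocompact.
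Only finitely many systems $\varphi^{-1}\D$ arise from straight bases $\varphi B_0$ satisfying a given bound on $|\varphi B_0|_\D$.
\end{proposition}

\begin{proposition}\label{pr:linear}
Let $\Lambda$ be a label lattice at a straight basis $B$.
Then $\Omega(\Lambda)\cap G$ is of type $F_\infty$ and has a computable presentation.
The $\alpha\in\Omega(\Lambda)$ with $\alpha B$ straight and $|\alpha B|_\D\le|B|_\D$ form finitely many cosets $(\Omega(\Lambda)\cap G)\alpha$, and representatives can be computed.
\end{proposition}

\section{Applications}\label{se:apps}
\subsection{Peak reduction and orbit membership}
\begin{proof}[Proof of Theorem~\ref{th:peak}]
Let $N_1=\sum_{H\in\HH}|\cdot|_H$, and suppose $B=\varphi B_0$ does not minimize $N_1$.
Let $N_2$ be the total length of the elements $\varphi(x)$, and $N_3$ that of the elements $\varphi(xy)$, for distinct $x,y\in X$.
By homology and Lemma~\ref{le:proper}(2), $B$ is the only basis that minimizes $(N_2,N_3)$.
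So a move at $B$ that decreases $(N_1,N_2,N_3,N_\infty)$ strictly decreases $N_1$, and Main Lemma~\ref{mle} provides one.
For the norm $(N_1,N_\infty)$, the Main Lemma also joins each basis minimizing $N_1$ to the least basis, through bases minimizing $N_1$.

Any two bases are therefore joined by moves along which $N_1$ strictly decreases, stays constant and strictly increases.
Write $\alpha$ as a graph automorphism times a representative $\alpha_0$ of an element of $O$, and join $B_0$ to $\alpha_0^{-1}B_0$.
Since $N_1(\varphi B_0)=|\varphi^{-1}\HH|$, this gives the required factorization up to a final factor, which is a product of a permutation of the letters and an inner automorphism.
Permutations normalize $\Omega$, and inner automorphisms form a normal subgroup generated by elements of $\Omega$.
So we can move this factor into the constant phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orbit}]
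Graph automorphisms preserve convex-cocompactness, so it is enough to treat $O$.
Starting at $B_0$, explore all moves that keep the basis straight and do not increase $|\cdot|_\D$.
For each basis $\varphi B_0$ reached, record $\varphi^{-1}\D$ and its images under the finite stabilizer of $B_0$.
Each step is effective: there are finitely many moves of free class, Proposition~\ref{pr:linear} handles the others, and Lemma~\ref{le:cc}(3) recognizes repetitions.
The search ends, by Proposition~\ref{pr:finite}.

Apply the Main Lemma to $(\delta,|\cdot|_\D,N_\infty)$.
It shows that the search reaches the least basis, and from there every minimal basis.
So we have found all systems in the orbit of $\D$ that minimize the pair $(\delta,|\cdot|_\D)$, and this set depends only on the orbit.
Do the same for $\D'$ and compare.
\end{proof}

\subsection{Closed cells}
Call a cell \emph{closed} if it is an intersection of maximal cells.
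By Lemma~\ref{le:compat}, compatibility of pieces visible at $B$ depends only on their classes and on the partitions of the letters outside $S_c$ into level sets of their labels.
Hence finitely many closed cells contain $B$, and we can list them.

Let $\MM\supset B$ be a maximal cell and $c$ an abelian class.
The frames of class $c$ in $\MM$ are the visible ones that are compatible with all members of classes not adjacent to $c$.
A member of class $d$, with label $r$ normalized to vanish on $S_c\setminus S_d$, requires $t$ to be constant on $\supp r\cup(S_d\setminus S_c)^{\pm1}$.
So for each closed cell $\F\supset B$ there is a label lattice $\Lambda(c)$ such that the frames of class $c$ in $\F$ are those with all coordinates in $\Lambda(c)$.
The trees of these frames span $\Lambda(c)$, so the stabilizer of $\F$ acts on it.

\begin{lemma}\label{le:cellstab}
Let $\F$ be a closed cell containing a minimal basis $B$.
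There is a subgroup $E_\F\le G$ of type $F_\infty$, with a computable presentation and decidable membership, that preserves every closed cell containing $\F$.
It has finitely many orbits of minimal bases in $\F$, and one can compute sequences of moves in $\F$ reaching all these orbits.
\end{lemma}
\begin{proof}
Let $\alpha\in\Omega(\Lambda(c))$ and let $\MM\supset\F$ be maximal.
If $S_c\not\subset S_d$, the labels of class $d$ vanish on $c$, after normalization.
By Lemma~\ref{le:move}, $\alpha$ then fixes the members of $\MM$ of class $d$, and their cohomology classes.
If $S_c\subset S_d$, then $d$ is abelian and adjacent to $c$, so the same frames of class $d$ are visible at $B$ and at $\alpha B$.
Also $\alpha$ fixes the members of classes $e$ not adjacent to $d$, since $d\subset S_c$ forces $S_c\not\subset S_e$.
By the description above, $\alpha$ preserves the frames of class $d$ in $\MM$.
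Thus $\alpha\MM=\MM$.

Order the abelian classes $c_1,\dots,c_r$ so that $S_{c_i}\subset S_{c_j}$ implies $i\le j$, and put $E_i=\Omega(\Lambda(c_i))\cap G$.
Let $i<j$, $\alpha\in E_i$ and $\beta\in E_j$.
If the classes are not adjacent, the normalized moves have disjoint supports and commute.
If they are adjacent, $\alpha$ fixes $c_j$, and $\alpha\beta\alpha^{-1}$ is a move of class $c_j$ \cite[Lemma~4.7]{Day}.
It preserves $\F$ and $\D$, so it lies in $E_j$.
Moreover $E_j$ acts trivially on $\Lambda(c_i)$, while $E_i$ acts faithfully.
So $E_\F=E_r\dotsm E_1$ is an iterated semidirect product, and Proposition~\ref{pr:linear} gives type $F_\infty$ and a presentation.
To test membership, read off the factors in turn from the actions on $\Lambda(c_1),\Lambda(c_2),\dots$.

Let $B'\subset\F$ be minimal.
We can put a frame of either of $B$ and $B'$ into the other by a move, so corresponding frames have equal $(\delta,|\cdot|_\D)$.
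By Proposition~\ref{pr:linear}, we can use $E_1$ to carry the first frame of $B'$ into a computable finite set, then $E_2$ for the second frame, and so on.
Later steps do not disturb earlier ones.
Finally, $\F$ has only finitely many pieces of free class.
\end{proof}

\subsection{Finiteness properties and presentations}
\begin{proof}[Proof of Theorem~\ref{th:stab}]
Let $\mathcal K$ be the order complex of the poset of closed cells that contain a minimal basis.
Sending a cell to the smallest closed cell containing it is an increasing, order-preserving map.
So $\mathcal K$ is contractible, by the Main Lemma.
All cells in a chain share a minimal basis.
By Proposition~\ref{pr:finite}, $G$ therefore has finitely many orbits of simplices.
Bases have finite stabilizers, so by Lemma~\ref{le:cellstab} the stabilizer of a chain $\F_0\subset\dots\subset\F_k$ contains $E_{\F_0}$ with finite index.
It is thus of type $F_\infty$.

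Choose a torsion-free subgroup $G'\le G$ of finite index~\cite{ChV}, and let $\Sigma$ be the stabilizer of the chain in $G'$.
The kernel of the action of $\Sigma$ on $\bigoplus_c\Lambda(c)$ fixes the frames of $\F_0$ and permutes its finitely many other pieces.
It is therefore finite, and so trivial.
Thus $\Sigma$ is a torsion-free subgroup of some $\GL(N,\Z)$.
It has finite cohomological dimension~\cite{BS}, so it has a finitely dominated classifying space.
The Farrell--Jones conjecture for subgroups of $\GL(N,\Z)$, proved in~\cite{BLRR}, gives $\widetilde K_0(\Z\Sigma)=0$.
By Wall~\cite{Wa}, $\Sigma$ has a finite classifying space.
A group acting cocompactly on a contractible complex, with cell stabilizers that fix their cells and have finite classifying spaces, has one as well~\cite[\S7.3]{Geo}.
This applies to $G'$.

Brown's theorem~\cite{Br} presents $G$ in terms of the orbits of simplices of $\mathcal K$, presentations of their stabilizers, and the inclusions between these.
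We check that this information is computable.
A chain, together with $\varphi\in O$ for which $\varphi B_0\subset\F_0$ is minimal, has a \emph{record}: the system $\varphi^{-1}\D$ and the chain $(\varphi^{-1}\F_i)$ of closed cells containing $B_0$.
Two such pairs have the same record exactly when they differ by an element of $G$.
The search in the proof of Theorem~\ref{th:orbit} lists the finitely many records, with a $\varphi$ for each.

For a given chain, Lemma~\ref{le:cellstab} lists all possible $\varphi$ modulo $E_{\F_0}$, and the formulas in Lemma~\ref{le:move} compute their records.
This shows which chains are equivalent under $G$, and by which elements.
It also gives coset representatives for $E_{\F_0}$ in the stabilizer of the chain, and hence a presentation of that stabilizer~\cite[Lemma~2.3]{Day}.
The inclusions are found by enumerating words, since $\Out(A)$ has solvable word problem by Lemma~\ref{le:cc}(3).

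The stabilizer in $\Out(A)$ contains $G$ with finite index, and the orbit algorithm for $O$ finds coset representatives.
The stabilizer in $\Aut(A)$ is an extension of it by the right-angled Artin group $\mathrm{Inn}(A)$.
Both conclusions pass to these groups.
\end{proof}

\section{Orbits of subgroups}\label{se:orbits}
\subsection{Bounding the core}
A bound on the hyperplanes of a compact special cube complex does not bound its size, since two hyperplanes can cross many times.
Within one automorphism orbit we can control these crossings.

\begin{proof}[Proof of Proposition~\ref{pr:finite}]
Let $H$ be one of the $H_i$.
Let it act on a convex set $C$, for the basis $B_0$, with $V$ orbits of vertices, and put $q=V!$.

\textbf{Step 1: straight bases.}
Let $P$ be a conjugate of $A_{S_c}$ with $c$ abelian, let $Z$ be its center, and put $K=H\cap P$.
For any frame of class $c$, the kernel of $\chi=(\chi_1,\dots,\chi_n)$ on $Z$ is generated by the conjugates in $Z$ of the vertices strictly dominating $c$.
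Moves do not change this kernel.
So the rank of $\chi(K\cap Z)$ is independent of the basis, and
\begin{equation}\label{eq:rank}
\#\{i:\chi_i(K)\neq0\}\ \ge\ \operatorname{rank}\chi(K\cap Z).
\end{equation}
At $B_0$, Lemma~\ref{le:cc}(2) shows that $\chi_i(K)\ne0$ implies $a_i^q\in H$, where $a_i$ denotes the conjugate lying in $Z$.
So equality holds at $B_0$.
Hence $\delta(B)\ge\delta(B_0)$, and $B$ is straight exactly when equality always holds in~\eqref{eq:rank}.

\begin{claim*}
If $B$ is straight and $\chi_i(K)\ne0$, then the generator $a_i\in Z$ of $B$ satisfies $a_i^q\in H$.
\end{claim*}
By equality in~\eqref{eq:rank}, $H\cap Z$ contains some $a_i^jz$ with $j\neq0$, where $z$ is a word in strictly dominating generators.
By downward induction on domination, each generator occurring in $z$ has a power in $H$. Hence so does $a_i$.
Lemma~\ref{le:cc}(2), applied to $Z$ at $B_0$, shows that any element of $Z$ with a nontrivial power in $H$ has its $q$th power in $H$.
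This proves the claim.

\textbf{Step 2: an index bound.}
Let $B$ be straight, and let $w$ be a hyperplane, labeled $v$, of the complex $\XX_B$ built from $B$.
The normalizer of $\Stab(w)$ is $N(w)=\Stab(w)\times R(w)$, where $R(w)$ is a conjugate of $\langle u\in X:\lk(u)\supset\lk(v)\rangle$.
It is also the normalizer of the corresponding site stabilizer, so it is parabolic for $B_0$ too.
Being self-normalizing, it is the stabilizer of a unique standard coset $Q(w)$ for $B_0$.
Put $K=H\cap N(w)$. We show that
\begin{equation}\label{eq:index}
[\,K:(H\cap R(w))(H\cap\Stab(w))\,]\le Vq^{|X|}.
\end{equation}

If $v$ is twist-dominant, then $R(w)$ is cyclic and the claim gives this.
Otherwise $P=\Stab(w)$ is parabolic for $B_0$, which gives a second splitting $N(w)=P\times R_0$.
By Lemma~\ref{le:cc}(2), $(K\cap R_0)(K\cap P)$ has index at most $V$ in $K$.
Write $k\in K\cap R_0$ as $rz$ with $r\in R(w)$ and $z\in P$.
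Since $k$ centralizes $P$, the element $z$ is central in $P$.
A generator $a$ of $B$ occurring in $z$ is twist-dominant, commutes with $k$, and has nonzero exponent in $k$.
So $a^q\in H$ by the claim.
The $k$ for which all exponents of $z$ are divisible by $q$ therefore have $z,r\in H$.
They form a subgroup of index at most $q^{|X|}$, and~\eqref{eq:index} follows.

\textbf{Step 3: crossing families.}
If $w$ and $w'$ cross in $\XX_B$, then $Q(w)$ meets $Q(w')$.
Indeed, let $\bar v$ be the conjugate of $v$ based at a corner of a square where they cross.
It lies in $N(w)\cap N(w')$, and its centralizer lies in $N(w)$.
If the cosets were disjoint, $\bar v$ would fix a separating hyperplane adjacent to $Q(w)$.
It would then commute with the conjugate of a generator dual to this hyperplane at $Q(w)$, which is not in $N(w)$.

Now count $H$-orbits of pairwise crossing families $(w_1,\dots,w_j)$, with each $w_i$ in a prescribed $H$-orbit.
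By Helly, the sets $\pi_C(Q(w_i))$ share a vertex $p$.
After translating by $H$ there are $V$ choices for $p$, and $p$ determines each $Q(w_i)$ by Lemma~\ref{le:cc}(1).
Then $w_i$ ranges over one orbit of $H\cap N(w_i)$, on which $\Stab(w_i)$ and $R(w_i)$ are constant.
For $i\ne i'$ we have $R(w_i)\le\Stab(w_{i'})$, because the hyperplanes cross.
So the groups $H\cap R(w_i)$ move the $w_i$ independently.
By~\eqref{eq:index}, there are at most $V(Vq^{|X|})^j$ orbits of families.

\textbf{Step 4: conclusion.}
Take a core for $H$ in $\XX_B$, by Lemma~\ref{le:core}.
It has at most $|B|_H$ orbits of hyperplanes.
Every vertex lies in a maximal cube, and a maximal cube is determined by its hyperplanes.
By Step~3, the number of orbits of vertices is bounded in terms of $|B|_H$, $V$ and $|X|$.
So $H$ is convex-cocompact for $B$, and a conjugate of $H$ is generated by words of bounded length in the generators of $B$.
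Lemma~\ref{le:proper}(1) deals with the $W_j$.
\end{proof}

\subsection{Linear problems}
\begin{proof}[Proof of Proposition~\ref{pr:linear}]
Let $\Lambda$ have class $c$, and put $S=S_c$.
Let $\sigma$ range over the pairs consisting of a subgroup $H$, either some $H_i$ or $\langle g\rangle$ with $g\in W$, and an $H$-orbit of cosets of $A_S$.
We define a sublattice $\Lambda_\sigma\le\Lambda$, on which the width is a seminorm $\omega_\sigma$.

For $H=\langle g\rangle$, put $\Lambda_\sigma=\Lambda$.
The width of $t$ is the absolute value of the sum of the coefficients of $D_t(g)$ over the orbit.

For $H=H_i$, conjugate so that the orbit contains $A_S$, put $K=H\cap A_S$, and let $\Lambda_\sigma=\{t:\chi_t(K)=0\}$.
Compute a core $C$ for $H$ at $B$.
If $C$ misses $A_S$, then $K$ fixes a separating hyperplane adjacent to $A_S$, so $\Lambda_\sigma=\Lambda$ and $\omega_\sigma=0$.
Otherwise $K$ is the fundamental group of a component of the $S$-labeled part of $C/H$.
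Since all hyperplanes of $C$ are essential, the values of $f_t$ on $H\setminus K$ are the numbers $\chi_t(u)+t(y)$, where $(u,uy)$ is an edge of $C$ leaving $A_S$.
There are finitely many such edges modulo $K$.

Thus all but finitely many $\sigma$ have $\Lambda_\sigma=\Lambda$ and $\omega_\sigma=0$; discard those.
For the rest we can compute $\Lambda_\sigma$, and express $\omega_\sigma$ as the maximum of finitely many integral linear forms.
Put $I_\sigma=\{i:e_i\in\Lambda_\sigma\}$.
Labels in $\Lambda^0$ vanish on the center of $A_S$, so equality in~\eqref{eq:rank} gives
\begin{equation}\label{eq:split}
\Lambda_\sigma=\bigoplus_{i\in I_\sigma}\Z e_i\oplus(\Lambda_\sigma\cap\Lambda^0).
\end{equation}
Let $E^+\le\Omega(\Lambda)$ preserve every $\Lambda_\sigma$, and let $E\le E^+$ be the subgroup acting trivially on every $\Lambda_\sigma/\ker\omega_\sigma$.

\emph{The group $E$.}
By~\eqref{eq:split}, an element $\alpha\in\Omega(\Lambda)$ lies in $E$ exactly when $\alpha e_i-e_i\in U_i$ for each $i$, where $U_i$ is the intersection of the $\ker\omega_\sigma$ with $i\in I_\sigma$.
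Write $i\preceq j$ if every $I_\sigma$ containing $i$ contains $j$.
Then $U_i$ lies in the span of $\Lambda^0$ and the $e_j$ with $j\succeq i$, so $E$ is block triangular.
For an equivalence class $I$ of indices, let $U_I\le\Z^I$ be the projection of the common $U_i$.
Taking diagonal blocks maps $E$ onto
\[\prod_I\{\gamma\in\GL(\Z^I):(\gamma-1)\Z^I\subset U_I\}.\]
The kernel consists of the matrices $1+\nu$ with $\nu$ in an explicit lattice of strictly triangular matrices, so it is nilpotent with a computable presentation.
Each factor above is a finite-index subgroup, with decidable membership, of $\GL(k,\Z)\ltimes\Z^{k(|I|-k)}$, where $k=\operatorname{rank}U_I$.
Since $\GL(k,\Z)$ is of type $F_\infty$~\cite{BS}, so is $E$, and we can compute a presentation of $E$.

For $\alpha\in E^+$ the basis $\alpha B$ is straight.
If $\alpha\in E$, then $\alpha e_i$ has the same width as $e_i$ at $\sigma$ for $i\in I_\sigma$.
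For $i\notin I_\sigma$ it has width at most $q$, by the claim above.
So $|\alpha B|_\D$ is bounded on $E$, and the $E$-orbit of $\D$ is finite by Proposition~\ref{pr:finite}.
Computing this orbit gives coset representatives and a presentation for $E\cap G$.

\emph{The cosets.}
Suppose $\alpha B$ is straight and $|\alpha B|_\D\le|B|_\D$.
By~\eqref{eq:rank}, exactly $|I_\sigma|$ of the $\alpha e_i$ lie in $\Lambda_\sigma$.
After multiplying $\alpha$ on the right by a permutation of $c$, we may assume that each $\alpha e_i$ has nonzero $e_i$-coordinate.
Then~\eqref{eq:split} gives $\alpha\in E^+$.
The classes of the $\alpha e_i$ in $\Lambda_\sigma/\ker\omega_\sigma$, for $i\in I_\sigma$, have norm at most $|B|_\D$.
So there are finitely many possibilities for them, and each determines the coset $E\alpha$.

Whether a possibility occurs is an orbit problem for the arithmetic group $E^+$, acting on a tuple of linear forms on the $\Lambda_\sigma$.
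Grunewald--Segal~\cite[Algorithm~A]{GS} decide whether two rational vectors are in one orbit under a rational action of an explicitly given arithmetic group; when they are, a search finds the element.
We obtain finitely many cosets of $E\cap G$ containing all the $\alpha$ in question, and we discard those that increase $|\cdot|_\D$.
In particular $E\cap G$ has finite index in $\Omega(\Lambda)\cap G$, with known coset representatives.
The statements about that group follow.
\end{proof}

\section{Peak reduction}\label{se:peak}
\subsection{Change of norm}
\begin{lemma}\label{le:uncross}
Let $t$ and $r$ be aligned integer-valued labels of non-adjacent classes $c$ and $d$.
Let $Z$ be the set of letters in $\supp t\cap\supp r$ on which both are positive.
Then $t'=t-1_Z$ and $r'=r-1_Z$ are labels.
If all four labels represent trees, then for any norm
\[\|t'\|+\|r'\|\le\|t\|+\|r\|.\]
\end{lemma}
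\begin{proof}
A component of $\Gamma\setminus S_c$ on which $t\ne0$ misses $S_d$, by alignment.
If it has at least two vertices, $r$ is constant on it.
So $1_Z$ is a label of class $c$, and likewise of class $d$.
The homomorphisms $\chi$ do not change, so neither does any $\delta_H$.
It suffices to prove the inequality for $|\cdot|_H$, which we do by comparing widths.

Suppose the width at some site of class $c$ increases on passing from $t$ to $t'$.
Conjugate $H$ so that this is the base site, and put $K=H\cap A_{S_c}$.
Then $\chi_t(K)=0$.
We have $f_{t'}=f_t-z$, where $z=f_{1_Z}$ has values in $\{0,1\}$.
So the increase is exactly one, $f_t$ attains its minimum on $H\setminus K$ at some $h_0$ with $z(h_0)=1$, and some $h_1\in H\setminus K$ has $z(h_1)=0$.
The element $h_0$ exits $A_{S_c}$ through some $(u,y)$ with $y\in Z$.
After conjugating by $u$ we have $u=1$, and hence
\begin{equation}\label{eq:positive}
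\chi_t(K)=0,\qquad H\ne K,\qquad f_t>0\text{ on }H\setminus K.
\end{equation}

No element of $H$ is then of kind (c).
So $H\cap A_{S_d}=H\cap A_L$, on which $\chi_r$ vanishes.
Every other element of $H$ is of kind (b), or of kind (a) with $t(y)>0$.
On these elements, therefore, $f_{r'}=f_r-1$ where $f_r>0$, and $f_{r'}=f_r$ elsewhere.
Also $f_r(h_0)>0$ and $f_r(h_1)\le0$.
So the width at the base site of class $d$ drops by exactly one.

This assigns to each $H$-orbit of increasing sites of class $c$ an $H$-orbit of decreasing sites of class $d$.
We check that the assignment is injective.
The cocycle $D_t$ vanishes on $A_{S_d}$, so this group fixes the base vertex $x$ of the tree of $t$.
Suppose that~\eqref{eq:positive} holds for $H$ and also for $u^{-1}Hu$, with $u\in A_{S_d}$.
The sites $A_{S_c}$ and $uA_{S_c}$ both pass through $x$.
For $h\in H\setminus K$ and large $k$, the segment $[x,h^kx]$ starts along the first site.
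Thus $h$ does not fix $x$, so it does not stabilize the second site, whose stabilizer in $H$ fixes it pointwise.
By~\eqref{eq:positive} the segment also starts along the second site, and the two sites coincide.

The same argument applies with $c$ and $d$ exchanged.
Every increase is cancelled by its own decrease, and Lemma~\ref{le:width} finishes the proof.
\end{proof}

\subsection{Reductive pieces}
Fix a norm and a basis $B$.
A visible piece is \emph{reductive} if a move that introduces it decreases the norm of $B$.
Let $\mathcal R(B)$ be the flag complex whose vertices are the reductive pieces and whose edges join compatible pieces.

\begin{proposition}\label{pr:reductive}
The complex $\mathcal R(B)$ is empty or contractible.
\end{proposition}
\begin{proof}
Suppose it is nonempty.
Among the classes with a reductive piece, choose $d$ with $S_d$ maximal under inclusion.
If $d$ is abelian, let $m\in d$, and let $M$ be a visible frame of class $d$ of least norm.
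If $d$ is free, consider the generators $v\in d$ that are split by a visible piece of norm less than $\|T_v\|$.
Let $m$ be one with $\|T_m\|$ largest, and let $M$ have least norm among the visible pieces that split $m$.
In both cases $M$ is reductive. Let $s$ be its label.

Call a vertex of $\mathcal R(B)$ \emph{good} if it is compatible with $M$, and \emph{bad} otherwise.
The good vertices span a cone.
Let $t$ be a label of a bad vertex, of class $c$, normalized so that $t(m)=0$.
By Lemma~\ref{le:classes}, $t$ vanishes on $S_d\setminus S_c$.
If $c\ne d$, then $S_d\not\subset S_c$ by maximality, so $t(m^{-1})=0$ too.

\textbf{Step 1: a good replacement for $t$.}
If $c$ is free, choose a letter $p$ in $c$ with $t(p)=1$, $t(p^{-1})=0$ and $\|t\|<\|T_p\|$.
If $t$ splits $m$, then $c=d$, and our choice of $m$ allows us to take $p=m^{-1}$; we do so.
Normalize $s$ to vanish on $S_c\setminus S_d$ if this set is nonempty.
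Otherwise $c$ is free, and we normalize so that $s(p)=0$.
Now $t$ and $s$ are aligned, and $\supp t\cap\supp s$ contains neither $m^{\pm1}$ nor, when $c$ is free, $p^{\pm1}$.
Let $t'$ be $t$ with its values on $\supp s$ replaced by $0$.
By Lemma~\ref{le:compat}, $t'$ is compatible with $M$.

We claim that $\|t'\|\le\|t\|$, so that $t'$ is reductive.
While the supports meet, choose coordinates $t_i$ and $s_j$ and signs so that the set $Z$ of Lemma~\ref{le:uncross} for $\pm t_i$ and $\pm s_j$ is nonempty.
The modified labels still represent frames, or still split $p$ and $m$ respectively.
By the choice of $M$, the modified $s$ has norm at least $\|s\|$.
So the modified $t$ has norm at most $\|t\|$.
Repeat with the new $t$ and the original $s$.
Each step moves values of $t$ on $\supp s$ toward $0$, so the process ends at $t'$.

\textbf{Step 2: innermost vertices.}
Let $\mathcal Y$ be a finite full subcomplex with a bad vertex.
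Choose a bad vertex $t$ of $\mathcal Y$ with $(|\supp t|,|S_c|)$ lexicographically least.

\begin{claim*}
The piece $t'$ is compatible with every vertex $r$ of $\mathcal Y$ that is compatible with $t$.
\end{claim*}
If $r=t$, then $c$ is abelian, or else $1-t$ and $t'$ have disjoint supports.
So let $r\ne t$ have class $e$, which we may assume is not adjacent to $c$.
By Lemma~\ref{le:compat} there are values $\xi$ and $\eta$ such that $r=\eta$ on $S_c\setminus S_e$, and $t=\xi$ on
\[U=\{y\text{ outside }S_e:r(y)\ne\eta\}\cup(S_e\setminus S_c)^{\pm1}.\]
It suffices to show that $t'$ is constant on $U$.
This is clear if $\xi=0$.
So suppose $\xi\ne0$; we show that $s$ is constant on $U$.

The set $U$ misses $S_c$ and lies in $\supp t$, so it misses $S_d$ and $m$.
Hence $m\notin S_e$, the class $e$ is not adjacent to $d$, and $r(m)=\eta$.
Normalize $r$ so that $\eta=0$. Then $\supp r\subset U\subset\supp t$.
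If $r$ were bad, minimality would give $\supp r=\supp t$, so $S_e\subset S_c$, and then $S_e=S_c$.
This would make $e=c$ a free class and $r=t$.

So $r$ is good.
There are therefore values $\eta'$ and $\zeta$ such that $r=\eta'$ on $S_d\setminus S_e$, $s=\zeta$ on $S_e\setminus S_d$, and each letter outside $S_d\cup S_e$ has $r=\eta'$ or $s=\zeta$.
If $\eta'=0$, then $s=\zeta$ on $U$, as we wanted.
If $\eta'\ne0$, then $s=\zeta$ on every letter that is neither in $S_d$ nor in $U$.
Moreover, a letter of $S_d\setminus S_c$ would lie in $S_e$ or have $r=\eta'$, and so would lie in $U$; hence there is none.
Since $t=\xi$ on $U$, Lemma~\ref{le:compat} then makes $t$ good, a contradiction.
This proves the claim.

By the claim, the inclusion of $\mathcal Y$ is contiguous to the simplicial map that sends $t$ to $t'$ and fixes the other vertices.
The image has fewer bad vertices.
By induction $\mathcal Y$ can be homotoped into the cone, so all homotopy groups of $\mathcal R(B)$ vanish.
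\end{proof}

\subsection{Proof of the Main Lemma}
Let $\mathcal S(B)$ be the order complex of the poset of cells containing $B$.
It is a cone, and these cones cover the order complex of all cells.
That complex is connected: moves and inversions generate $O$, and two bases related by a move lie in a common cell.

Add the cones one at a time, in the order given by the norm.
The intersection of $\mathcal S(B)$ with the earlier cones is spanned by the cells that contain both $B$ and a smaller basis.
By Lemma~\ref{le:cell} and the additivity of the norm, these are the cells containing $B$ and a reductive piece.
Deleting the members that are neither reductive nor in $B$ retracts this poset onto the poset of nonempty compatible sets of reductive pieces.
The finite such sets form the face poset of $\mathcal R(B)$.
Its inclusion is a homotopy equivalence by Quillen's fiber lemma, since the finite subsets of any one set form a simplex.

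By Proposition~\ref{pr:reductive}, each new cone either leaves the homotopy type unchanged or adds a contractible component.
The second case occurs exactly when $B$ admits no decreasing move.
Limit stages cause no change, by compactness.
As the whole complex is connected, the second case occurs only for the least basis.
This proves both assertions of Main Lemma~\ref{mle}.\qed

\begin{thebibliography}{99}\small
\bibitem{Ab} A. Abgrall, \emph{Relative untwisted outer space for right-angled Artin groups}, arXiv:2503.09588.
\bibitem{BLRR} A. Bartels, W. L\"uck, H. Reich, H. R\"uping, \emph{$K$- and $L$-theory of group rings over $GL_n(\mathbf Z)$}, Publ. Math. IH\'ES 119 (2014).
\bibitem{BFH} M. Bestvina, M. Feighn, M. Handel, \emph{A McCool Whitehead type theorem for finitely generated subgroups of $\Out(F_n)$}, arXiv:2009.10052.
\bibitem{BS} A. Borel, J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
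\bibitem{BCV} C. Bregman, R. Charney, K. Vogtmann, \emph{Outer space for RAAGs}, Duke Math. J. 172 (2023).
\bibitem{Br} K. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984).
\bibitem{CSV} R. Charney, N. Stambaugh, K. Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017).
\bibitem{ChV} R. Charney, K. Vogtmann, \emph{Finiteness properties of automorphism groups of right-angled Artin groups}, Bull. Lond. Math. Soc. 41 (2009).
\bibitem{Co} G. Corrigan, \emph{Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations}, arXiv:2503.05527.
\bibitem{CV} M. Culler, K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).
\bibitem{Day} M. Day, \emph{Full-featured peak reduction in right-angled Artin groups}, arXiv:1211.0078.
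\bibitem{DW} M. Day, R. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).
\bibitem{DM} V. Diekert, A. Muscholl, \emph{Solvability of equations in graph groups is decidable}, Internat. J. Algebra Comput. 16 (2006).
\bibitem{Fi} E. Fioravanti, \emph{Generators for automorphisms of special groups}, arXiv:2601.22789.
\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.
\bibitem{Ge} S. Gersten, \emph{On Whitehead's algorithm}, Bull. Amer. Math. Soc. 10 (1984).
\bibitem{Gr} F. Grunewald, \emph{On some groups which cannot be finitely presented}, J. London Math. Soc. 17 (1978).
\bibitem{GS} F. Grunewald, D. Segal, \emph{Some general algorithms. I: Arithmetic groups}, Ann. of Math. 112 (1980).
\bibitem{Ka} S. Kalajd\v zievski, \emph{Automorphism group of a free group: centralizers and stabilizers}, J. Algebra 150 (1992).
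\bibitem{KM} S. Krsti\'c, J. McCool, \emph{The non-finite presentability of $IA(F_3)$ and $GL_2(\mathbf Z[t,t^{-1}])$}, Invent. Math. 129 (1997).
\bibitem{La} M. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).
\bibitem{Mc} J. McCool, \emph{Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra 35 (1975).
\bibitem{MM} D. McCullough, A. Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996).
\bibitem{Mi} C. F. Miller III, \emph{On group-theoretic decision problems and their classification}, Princeton, 1971.
\bibitem{RVW} A. Roig, E. Ventura, P. Weil, \emph{On the complexity of the Whitehead minimization problem}, arXiv:math/0608779.
\bibitem{Wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965).
\bibitem{Wh} J. H. C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. 37 (1936).
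\end{thebibliography}
\end{document}
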